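\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem~A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\Tri}{\triangle}
\newcommand{\surf}{\mathbf{S}}
\newcommand{\surfo}{\mathbf{S}_{\triangle}}
\newcommand{\ac}{\mathbf{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
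\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\meets}{\rightharpoonup}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\MCG}{MCG}
\newcommand{\Homz}{\Hom^{\ZZ^2}}
\newcommand{\qInt}{\Int^{\qv}}
\newcommand{\qdH}{\dim^{\qv}\Hom^{\ZZ^2}}

\title[Graded DMS: a short proof via type $A$]
{Graded decorated marked surfaces: a short proof via type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

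\begin{abstract}
We give a short proof of the theorem of Ikeda, Qiu and Zhou on the Calabi-Yau-$\XX$ category
of a graded decorated marked surface: closed arcs parametrize the reachable spherical objects,
the braid twist group is isomorphic to the spherical twist group,
and $\qv$-intersection numbers are $\qv$-dimensions of morphism spaces.
The morphisms and cones that are needed all come from interval modules over a linearly ordered set.
The proof applies to every full formal arc system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

%=========================================================
\section*{Introduction}
%=========================================================
This paper reproves the main theorem of Ikeda--Qiu--Zhou \cite{IQZ}
by reducing its algebraic content to the derived category of a linearly oriented quiver of type $A$.

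\subsection*{Arcs and spherical objects}
A full formal arc system $\ac$ on a graded decorated marked surface (DMS) $\surfo$
determines a differential graded $\XX$-graded algebra $\Gamma_\ac$.
A double graded curve $\sigma$ joining two decorations determines a string complex
$X_\sigma$ in $\cD_{fd}(\Gamma_\ac)$.
The problem is to show that this dictionary loses no information on arcs,
and that it turns intersections into morphisms and half twists into spherical twists.

\subsection*{Earlier work on string models}
The following works are the closest to ours.
\begin{itemize}
\item Khovanov--Seidel \cite{KS} treat the disc. Bigraded curves and their intersection numbers originate there.
\item Qiu \cite{Q} and Qiu--Zhou \cite{QZ} treat the Calabi-Yau-3 case, and \cite{IQZ} the Calabi-Yau-$\XX$ case.
From these papers we borrow three devices, all used in Theorem~\ref{thm:twist}:
splitting an arc at a decoration, passing from the two pieces to the arc by conjugating twists,
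and adding decorations.
\item Christ \cite{C} proves intersection formulas for relative Ginzburg algebras of $n$-angulated surfaces
using perverse schobers, see also \cite{CHQ}.
Opper--Zvonareva \cite{OZ} study Brauer graph algebras through $A_\infty$ trivial extensions of Fukaya categories.
\item Morphisms between string complexes over gentle algebras are described in \cite{ALP,OPS}, see also \cite{HKK},
and universal covers are a familiar tool there.
Proposition~\ref{prop:A} is the case of a tree of this known picture. We prove it directly.
\item Our category $\cR$ is an uncompleted ribbon graph order in the sense of Kauer--Roggenkamp \cite{KR}.
Gnedin \cite{G} studies Brauer graph algebras as quotients of these orders.
Over one such order, Kotelskiy--Watson--Zibrowius \cite{KWZ} pass from Bar-Natan homology to Khovanov homology
by taking the cone of a difference of full turns. Lemma~\ref{lem:ses} is the same device.
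\end{itemize}

\subsection*{String model on the universal cover}
We prove the following (cf. Theorem~\ref{thm:final}).
It is \cite[Theorem~A]{IQZ}, with an arbitrary arc system in place of a suitably chosen one.

\begin{thmA}
Let $\ac$ be any full formal arc system of a graded DMS $\surfo$,
and put $\cD_\XX(\surf)=\cD_{fd}(\Gamma_\ac)$.
\begin{itemize}
\item The string model $\eta\mapsto X_\eta$ is a bijection between double graded closed arcs
and reachable spherical objects of $\cD_\XX(\surf)$.
\item The assignment $B_\eta\mapsto\phi_{X_\eta}$ extends to an isomorphism
$\iota\colon\BT(\surfo)\cong\ST(\Gamma_\ac)$.
\item Any two double graded closed arcs $\sigma,\tau$ satisfy
$\qInt(\sigma,\tau)=\qdH(X_\sigma,X_\tau)$.
\end{itemize}
\end{thmA}

The Ext-algebra of the simple $\Gamma_\ac$-modules is spanned by identities and by angles
between the edges of a graph, and the full turns at the two ends of each edge are identified.
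The proof has three steps.
\begin{enumerate}
\item Drop these identifications and lift to the universal cover of $\surf\setminus\Tri$.
The string complexes become interval modules.
\item Restore the identifications by taking the cone of one endomorphism $t$.
On morphisms, $t$ acts freely at a common endpoint and as zero at a crossing.
This gives the intersection formula, explains its factor $1+\qv^{\XX-1}$, and shows that $X$ is injective.
\item Compare the two kinds of twists by an induction on the intersection number.
Faithfulness is then read off from the $\XX$-grading along the boundary.
\end{enumerate}
In \cite{IQZ}, morphisms, compositions and cones are worked out case by case.
The theorem is then proved for special arc systems, using generators of $\BT(\surfo)$,
and transported along slides of arc systems.
Faithfulness there rests on the triviality of the centre of $\BT(\surfo)$ and on the theorem of \cite{KS}.
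None of these steps is needed here.
We take only definitions from \cite{IQZ}, and the results we quote are general facts
on dg categories and on mapping class groups.

\subsection*{Contents}
\S~\ref{sec:setup} fixes the setting.
The three steps occupy \S~\ref{sec:cover}, \S~\ref{sec:int} and \S~\ref{sec:twist}.
Table~\ref{table} lists the three categories in which strings are formed.

\begin{table}[ht]
\caption{List of notations}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clc}
\hline
category & morphisms & string complex\\ \hline
$\tR$ & angles in the universal cover & $\tX_x$\\
$\cR$ & angles on $\surfo$, of any size & $\hX_\sigma$\\
$\cE$ & angles on $\surfo$, with full turns identified & $X_\sigma$\\ \hline
\end{tabular}
\end{table}

%=========================================================
\section{Graded DMS and their categories}\label{sec:setup}
%=========================================================
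Let $\kk$ be a field. Degrees lie in $\ZZ^2=\ZZ\oplus\ZZ\XX$.
Only the first component, written $|\cdot|_1$, contributes signs.
We put $\Homz(M,N)=\bigoplus_{\chi\in\ZZ^2}\Hom(M,N[\chi])$
and $\qdH(M,N)=\sum_\chi\qv^\chi\dim\Hom(M,N[\chi])$.

\subsection{Curves, angles and $\qv$-intersections}
Let $\surf$ be a compact connected oriented surface with non-empty boundary.
Each boundary component carries marked points from two finite sets $\mathbf M$ and $\mathbf Y$,
at least one of each, in alternating order.
The DMS $\surfo$ has in addition a set $\Tri$ of interior points, the \emph{decorations},
which are matched with the points of $\mathbf Y$ by disjoint embedded paths, the \emph{cuts}.
Its grading amounts to
\begin{itemize}
\item a line field on $\surf\setminus\Tri$, which we may take to be radial near each decoration, and
\item the $\ZZ$-covering $\log\surfo\to\surf\setminus\Tri$, in which one goes up one sheet
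when crossing a cut clockwise about its decoration.
\end{itemize}

A \emph{closed curve} is a homotopically non-trivial path with endpoints in $\Tri$
and interior in $\surf^\circ=\surf\setminus(\partial\surf\cup\Tri)$, up to homotopy and reversal.
It is drawn without superfluous self-crossings.
It is a \emph{closed arc} if it is embedded and has distinct endpoints.
It is \emph{admissible} if no self-crossing cuts off a once-decorated monogon,
by which we mean any loop freely homotopic to a small circle around a decoration.
If $|\Tri|=1$, there are no closed arcs and nothing to prove. So assume $|\Tri|\ge2$.

A \emph{double grading} of a curve consists of a lift to $\log\surfo$ and a continuous real function $\ph$,
such that turning the line field clockwise by $\pi\ph$ gives the tangent line.
The shift $[i+j\XX]$ adds $i$ to $\ph$ and raises the lift by $j$ sheets.
Curves are double graded from now on. The \emph{index} of a crossing $p$ is
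\[
\ind_p(\sigma,\tau)=\lceil\ph_\sigma(p)-\ph_\tau(p)\rceil+j\XX,
\]
where $\sigma$ lies $j$ sheets above $\tau$ at $p$.

An \emph{angle} is a non-constant path $\theta$ which runs clockwise along a small circle around a decoration,
from an end of a curve $\sigma$ to an end of a curve $\tau$. It may go around several times.
Its \emph{degree} is
\begin{equation}\label{eq:deg}
\deg\theta=\ind_{\theta(0)}(\sigma,\theta)-\ind_{\theta(1)}(\tau,\theta),
\end{equation}
for any double grading of $\theta$.
Degrees add under concatenation, and the \emph{full turn} $z_h$ from an end $h$ to itself has degree $\XX$.
For curves in minimal position which are not shifts of each other,
\begin{equation}\label{eq:qint}
\qInt(\sigma,\tau)=\sum_{\theta}\qv^{\deg\theta}+(1+\qv^{\XX-1})\sum_{p}\qv^{\ind_p(\sigma,\tau)}.
\end{equation}
Here $p$ runs over the crossings, and $\theta$ runs over the shortest angles from $\sigma$ to $\tau$,
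one for each pair of ends at a common decoration.
For a closed arc, $\qInt(\sigma[\chi],\sigma)=\qv^\chi(1+\qv^\XX)$.

\subsection{Braid twists}
Given an angle $\theta$ from $\sigma$ to $\tau$, the \emph{smoothing} $\tau\wedge\sigma$
follows $\sigma$, then $\theta$, then $\tau$. It takes its double grading from $\tau$.
Call two closed arcs \emph{adjacent} if they meet in one common endpoint and nowhere else.
We smooth them along the shortest angle.

The \emph{braid twist} $B_\alpha$ is the anticlockwise half twist in a small disc around a closed arc $\alpha$.
These twists generate the subgroup $\BT(\surfo)$ of the group $\MCG(\surfo)$
of mapping classes fixing $\partial\surf$ pointwise and $\Tri$ setwise.
They preserve the grading of $\surfo$, and $\BT(\surfo)$ acts on double graded curves
through the lifts which are the identity over $\partial\surf$.
We have $\Psi B_\alpha\Psi^{-1}=B_{\Psi\alpha}$, and
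\begin{equation}\label{eq:smooth}
B_\alpha\beta=\beta\wedge\alpha\qquad\text{for adjacent $\alpha,\beta$.}
\end{equation}

\subsection{Categories from arc systems}
A \emph{full formal arc system} $\ac=\{\gamma_1,\dots,\gamma_n\}$ consists of graded arcs with endpoints in $\mathbf M$
and disjoint interiors, which avoid the cuts and divide $\surf$ into once-decorated polygons.
The dual closed curve $s_i$ crosses $\gamma_i$ once and crosses no other $\gamma_j$ and no cut.
Both lie in the zeroth sheet, and $\ind(\gamma_i,s_i)=0$.
The $s_i$ are the edges of a graph $G$ with vertex set $\Tri$, whose complement is a collar of $\partial\surf$.
Loops and multiple edges are allowed.

\begin{definition}
The graded category $\cR$ has the edges of $G$ as objects.
The identities and the angles form a basis of its morphisms.
The product of two angles is their concatenation if the first stops at the end (half-edge) where the second starts,
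and is zero otherwise.

Fix a sign $\epsilon_h$ for every end $h$.
For an edge $e$ with ends $h,h'$ put $\omega_e=\epsilon_hz_h-\epsilon_{h'}z_{h'}$.
The $\omega_e$ and the angles longer than a full turn span an ideal. The quotient is denoted by $\cE$.
\end{definition}

Precomposition with $\omega_e$ sends $1_e$ to $\omega_e$ and, up to sign,
lengthens each angle starting at $e$ by a full turn. So we have exact sequences
\begin{equation}\label{eq:ses0}
0\to\cR(e,e')\xrightarrow{\ \circ\,\omega_e\ }\cR(e,e')\to\cE(e,e')\to0,
\end{equation}
in which the first map has degree $\XX$.

The radical of $\cE$ has a basis consisting of the angles shorter than a full turn
and one element $\epsilon_hz_h$ for each edge.
The dg path algebra $\Gamma_\ac$ has a vertex for each edge of $G$,
an arrow $b_u$ of degree $1-\deg u$ for each element $u$ of this basis, and the differential
\[
d\,b_u=\sum_{v,w}(-1)^{|b_v|_1}\,(\text{coefficient of $u$ in $w\circ v$})\;b_vb_w .
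\]
The formula in \cite{IQZ}, where angles appear as positive arc segments, is the case $\epsilon\equiv1$.
We allow all signs because they enter the Serre functor, as in \cite{G}.
The next lemma is standard.

\begin{lemma}\label{lem:koszul}
There is a triangle equivalence $\cD_{fd}(\Gamma_\ac)\simeq\per\cE$ taking the simple modules to the $s_i$.
The Serre functor is $\nu[\XX]$, where the automorphism $\nu$ of $\cE$ multiplies
an angle $\theta$ from $h$ to $h'$ by $(-1)^{|\theta|_1}\epsilon_h\epsilon_{h'}$.
\end{lemma}

\begin{proof}
The algebra $\Gamma_\ac$ is the cobar construction of the dual of $\cE$.
By Koszul duality, the derived endomorphism algebra of the sum of its simples is quasi-isomorphic to $\cE$
\cite[A.15]{KY}. So the simples and their shifts generate a thick subcategory equivalent to $\per\cE$
\cite[\S~4.3]{K1}.

This subcategory is all of $\cD_{fd}(\Gamma_\ac)$.
Indeed, the arrows have $\XX$-degree $0$ or $-1$, so filtering by $\XX$-degree reduces us to modules
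over the part $\Gamma^0$ of $\XX$-degree zero.
This dg path algebra is homologically smooth \cite[\S~3.6]{K3},
so its modules with finite dimensional cohomology are perfect \cite[Lemma~4.1]{K2}.
The $\XX$-degree zero part of $\cE$ is quadratic monomial, hence Koszul,
so $\Gamma^0$ is quasi-isomorphic to its quadratic dual.
The non-zero paths of the dual run through consecutive corners of $\ac$ at a point of $\mathbf M$.
It is therefore finite dimensional, and is a finite extension of shifted simples.

Define $\tr(z_h)=\epsilon_h$, and let $\tr$ vanish on identities and on shorter angles.
The form $\tr(uv)$ is non-degenerate, as it pairs each angle with its complement to a full turn.
Its graded Nakayama automorphism is $\nu$. Hence the Serre functor $-\otimes_\cE\cE^*$ is $\nu[\XX]$.
\end{proof}

We identify $\cD_\XX(\surf)$ with $\per\cE$.
Since $|z_h|_1=0$, the signs can be chosen so that $\nu$ is the identity,
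which makes $[\XX]$ itself the Serre functor.
All that follows holds for every choice of signs.

\subsection{Strings and spherical twists}
We write $\tw$ for the homotopy category of one-sided twisted complexes, with all shifts $[\chi]$ allowed,
and $\HOM$ for complexes of morphisms. Thus $\tw\cE$ is a full subcategory of $\per\cE$.

\begin{construction}\label{con:string}
Put a closed curve $\sigma$ in minimal position with respect to $\ac$.
Draw it along the edges $e_1,\dots,e_m$ of $G$ dual to the arcs that it crosses,
passing from $e_j$ to $e_{j+1}$ along a small circle around a decoration.
Give $e_j$ the double grading of $\sigma$, so that it is a shift of some $s_i$.
The $j$-th circular piece, run clockwise, is an angle $\theta_j$ from $e_j$ to $e_{j+1}$ or from $e_{j+1}$ to $e_j$.
It is entered and left by a quarter turn to the left, so $\deg\theta_j=1$.
As $\theta_{j-1}$ and $\theta_j$ use different ends of $e_j$, we get a twisted complex
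\[
\hX_\sigma=\Big(\bigoplus e_j,\ \sum\theta_j\Big)\in\tw\cR .
\]
Its image $X_\sigma\in\per\cE$ is the string complex of \cite{IQZ}.
\end{construction}

Changing the signs of some $\theta_j$ gives an isomorphic complex, as one sees by rescaling the $e_j$ in turn.
Hence $X_{\sigma[\chi]}\cong X_\sigma[\chi]$ and $\nu X_\sigma\cong X_\sigma$.

An object $M$ is \emph{spherical} if $\qdH(M,M)=1+\qv^\XX$ and $\nu M\cong M$. In this case
\[
\phi_M(N)=\Cone\big(\Homz(M,N)\otimes M\to N\big)
\]
defines an auto-equivalence \cite{ST,AL}. It does not change when $M$ is shifted.
If $\psi$ is another spherical twist, applying it to this cone gives
\begin{equation}\label{eq:conj}
\psi\,\phi_M(N)\cong\phi_{\psi M}(\psi N).
\end{equation}
As in \cite{IQZ}, a spherical object is \emph{reachable} if it is isomorphic to $X_\eta$ for a closed arc $\eta$.
The \emph{spherical twist group} $\ST(\Gamma_\ac)$ is generated by the twists along these objects,
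and is taken modulo the auto-equivalences which fix each of them up to isomorphism.

%=========================================================
\section{String model on the universal cover}\label{sec:cover}
%=========================================================
\subsection{Chords}
Give $\surf^\circ$ a complete hyperbolic metric of finite area, with universal cover the upper half plane $\HH$.
Let $V$ be the set of cusps lying over $\Tri$. We may assume that $V\subset\mathbb R$.
For $p\in V$, let $r_p$ be the parabolic deck transformation making one clockwise turn about $p$.
Its only fixed point is $p$.

A \emph{chord} is a geodesic joining two points of $V$.
The deck group acts freely on the chords, and the orbits are the closed curves.
Geodesic representatives are in minimal position \cite[\S~1.2]{FM}.
Double gradings, angles and smoothings lift to chords.
We write $x\meets y$ in the following three situations, each of which comes with a degree $\ind(x,y)$.
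\begin{itemize}
\item The chords $x$ and $y$ cross. Then $\ind(x,y)$ is the index of the crossing.
\item They have exactly one common endpoint, and there is an angle from $x$ to $y$ at this point.
Then $\ind(x,y)$ is its degree, and we say that $y$ \emph{follows} $x$.
\item $x=y[\chi]$. Then $\ind(x,y)=\chi$.
\end{itemize}
At $p\in V$, the clockwise order lists first the chords going to the left, from small to large,
and then those going to the right, from large to small.

The lifts of the $s_i$ form a graph $T$ with vertex set $V$.
It is a tree, since it is dual to the decomposition of $\HH$ by the disjoint lifts of the $\gamma_i$.
Define $\tR$ from $T$ in the way that $\cR$ was defined from $G$.
The \emph{path} of a chord $x$ is the path in $T$ between its endpoints.
Construction~\ref{con:string} along this path gives $\tX_x\in\tw\tR$.
If $x$ lifts $\sigma$, the triangle functors $\tw\tR\to\tw\cR\to\per\cE$
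send $\tX_x\mapsto\hX_\sigma\mapsto X_\sigma$.
An angle has a unique lift with a given start. Therefore
\begin{equation}\label{eq:cover}
\HOM_\cR(\hX_\sigma,\hX_\tau)=\bigoplus_{y\text{ lifts }\tau}\HOM_{\tR}(\tX_x,\tX_y).
\end{equation}
To compose two morphisms, one first moves the second by the appropriate deck transformation.

We record one immediate observation.
\begin{equation}\label{eq:one}
\parbox{0.86\textwidth}{If $y$ follows $x$ at $p$ and their paths meet only in $p$,
then the complex $\HOM(\tX_x,\tX_y)$ is spanned by a single angle.
In particular this angle is non-zero in $\tw\tR$.}
\end{equation}

\subsection{Strings are interval modules}

\begin{proposition}\label{prop:A}
Let $x,y,w$ be double graded chords.
\begin{enumerate}
\item If $x\meets y$, then $\Homz(\tX_x,\tX_y)$ is one-dimensional, in degree $\ind(x,y)$. Otherwise it is zero.
\item If $x\meets y\meets w$ and the three chords have a common endpoint,
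then a composite of non-zero morphisms $\tX_x\to\tX_y\to\tX_w$ is non-zero.
\item If $y$ follows $x$ and $\ind(x,y)=0$, then a non-zero morphism $\tX_x\to\tX_y$ has cone $\tX_{y\wedge x}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We check (1)--(3) for certain interval modules $Y_x$, and then identify $\tX_x$ with $Y_x$.

\emph{Step $1^\circ$: gradings.}
Since $\HH$ is contractible, we may lift $\HH\to\surf^\circ$ to $\log\surfo$,
and deform the pulled back line field to the horizontal one.
For $a<b$ in $V$, let $ab$ denote the chord with the $\XX$-grading given by this lift and with $|\ph|<\frac12$.
Every double graded chord is a unique shift of such a chord.
If $ab$ and $uv$ cross, comparing slopes shows that $\ind(ab,uv)$ is $0$ for $u<a$ and $1$ for $a<u$.
At a common endpoint, take $\theta$ in \eqref{eq:deg} on a small half circle about that point and use the same rule.
We find that $ab\meets uv$ holds exactly in the two cases
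\begin{equation}\label{eq:table}
u\le a<v\le b\quad(\text{with }\ind=0),\qquad\qquad a<u\le b<v\quad(\text{with }\ind=1).
\end{equation}

\emph{Step $2^\circ$: intervals.}
Let $\cL$ be the linearization of the ordered set $V$, placed in degree $0$.
It has objects $L_p$, with $\cL(L_p,L_{p'})=\kk$ for $p\ge p'$ and $0$ otherwise. In $\tw\cL$ put
\[
Y_{ab}=\Cone(L_b\to L_a),\qquad Y_{ab[\chi]}=Y_{ab}[\chi].
\]
The space $\Homz(L_p,Y_{uv})$ is $\kk$ in degree $0$ if $p\in[u,v)$, and is zero otherwise.
The map $\Hom(L_a,Y_{uv})\to\Hom(L_b,Y_{uv})$ is bijective when both sides are non-zero.
So $\Homz(Y_{ab},Y_{uv})$ is $\kk$ in degree $0$ if $[u,v)$ contains $a$ but not $b$,
is $\kk$ in degree $1$ if it contains $b$ but not $a$, and is zero otherwise.
These are the cases \eqref{eq:table}, which proves (1) for $Y$.

If $ab\meets uv$ have a common endpoint $p$, there is an evident closed map $Y_{ab}\to Y_{uv}$
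whose component $L_p\to L_p$ is the identity. Call it \emph{normalized}.
Taking this component is multiplicative and kills null-homotopic maps.
So the normalized maps at $p$ are non-zero and closed under composition. This proves (2) for $Y$.

For $a<b<c$, the octahedral axiom for $L_c\to L_b\to L_a$ gives a triangle
\[
Y_{bc}\to Y_{ac}\to Y_{ab}\to Y_{bc}[1].
\]
Its terms are indecomposable, so its maps are non-zero.
After rotating and shifting it, we see that the cone in (3) is $Y_w$,
where $w$ joins the other endpoints of $x$ and $y$ and is graded by $\ind(y,w)=0$.
The smoothing $y\wedge x$ has this grading, because it runs alongside $y$ near their common endpoint,
with the same grading. This proves (3) for $Y$.

\emph{Step $3^\circ$: comparison.}
Shifting the objects of $\tR$ does not change $\tw\tR$, so first grade the edges of $T$ as in Step~$1^\circ$.
Let $\cB$ be the full dg category of the complexes $Y_e$, for $e$ an edge of $T$.
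Edges do not cross, so $H^*\cB$ has a basis of identities and normalized maps, one for each angle.
At one vertex they compose as angles do.
A composite through the two different ends of an edge is zero, since its source and target are disjoint edges of a tree.
Hence $H^*\cB\cong\tR$.

Working outwards from one edge of the tree, we can shift the objects on both sides so that all angles have degree $0$.
The cohomology of $\cB$ then lies in degree $0$, and truncation gives quasi-equivalences
$\cB\leftarrow\tau_{\le0}\cB\to H^0\cB\cong\tR$.
Quasi-equivalences induce equivalences on $\tw$ \cite{BK}.
We obtain a fully faithful triangle functor $F\colon\tw\tR\to\tw\cL$, commuting with shifts, with $F(e)\cong Y_e$.

It remains to see that $F\tX_x\cong Y_x$ for every chord $x$, which we do by induction on the length of its path.
Break the path at an inner vertex. This gives chords $x',x''$, graded as $x$,
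such that the angle $\theta_j$ at that vertex goes from $x'$ to $x''$.
Then $x=x''\wedge x'[-1]$, and $\tX_x$ is the cone of $\theta_j\colon\tX_{x'}[-1]\to\tX_{x''}$.
By \eqref{eq:one}, $F\theta_j\ne0$. So $F\tX_x\cong Y_x$, by (3) for $Y$.
\end{proof}

%=========================================================
\section{The intersection formula}\label{sec:int}
%=========================================================
In this section $\sigma$ is a closed arc and $\tau$ is an admissible closed curve, for example a closed arc.
Fix a lift $x$ of $\sigma$. Let its path have vertices $a=p_0,p_1,\dots,p_m=b$ and edges $e_1,\dots,e_m$.
By \eqref{eq:cover} and Proposition~\ref{prop:A}, the space
\[
H=\Homz(\hX_\sigma,\hX_\tau)
\]
has a basis $\{f_y\}$, indexed by the lifts $y$ of $\tau$ with $x\meets y$, and $\deg f_y=\ind(x,y)$.

For $p=p_j$, let $t_p$ be the endomorphism of $\hX_\sigma$ given by the full turns
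at the ends of $e_j$ and $e_{j+1}$ which lie at $p$. For $p=a,b$ there is only one such end.
The map $t_p$ commutes with $\theta_j$, and its products with the other $\theta_i$ vanish.
So it is closed, of degree $\XX$. In \eqref{eq:cover} it lies in the summand $\HOM(\tX_x,\tX_{r_px})$.

\begin{lemma}\label{lem:ses}
For suitable signs, $t=\sum_{j=0}^m\pm t_{p_j}$ fits into an exact sequence of complexes
\[
0\to\HOM_\cR(\hX_\sigma,\hX_\tau)\xrightarrow{\ \circ\,t\ }\HOM_\cR(\hX_\sigma,\hX_\tau)
\to\HOM_\cE(X_\sigma,X_\tau)\to0 .
\]
\end{lemma}

\begin{proof}
The map $t$ is diagonal, and its entry at $e_j$ is a signed sum of the two full turns of $e_j$.
Choose the signs one after another so that this entry is $\pm\omega_{e_j}$, and apply \eqref{eq:ses0}.
\end{proof}

\begin{lemma}\label{lem:t}
\leavevmode
\begin{enumerate}
\item If $p$ is an inner vertex of the path of $x$, then $t_p$ is null-homotopic.
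\item Let $p\in\{a,b\}$. If $y$ ends at $p$, then $f_yt_p$ is a non-zero multiple of $f_{r_py}$.
Otherwise $f_yt_p=0$ in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The chords $x$ and $r_px$ do not cross, because $\sigma$ is embedded.
They have no common endpoint, because $r_p$ fixes neither $a$ nor $b$, and $a,b$ lie over different decorations.
So $\Homz(\tX_x,\tX_{r_px})=0$.

(2) The product is the composite $\tX_x\to\tX_{r_px}\to\tX_{r_py}$ of $t_p$ and the translate of $f_y$.
By \eqref{eq:one}, $t_p\neq0$. If $y$ ends at $p$, apply Proposition~\ref{prop:A}~(2).

Suppose that $y$ does not end at $p$. Move $p$ to $\infty$ by an orientation preserving isometry.
Then $r_p$ is a translation, $x$ is the vertical line over a point $c$, and $y$ has real endpoints $u<v$.
For such a chord, $x\meets y$ means $c\in[u,v)$.
If $f_yt_p\ne0$, then also $x\meets r_py$, so $[u,v)$ meets its translate.
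Thus $y$ crosses $r_py$ at some point $o$.
The segment of $y$ from $r_p^{-1}o$ to $o$ projects to a once-decorated monogon of $\tau$,
contrary to admissibility.
\end{proof}

\begin{theorem}\label{thm:int}
We have $\qInt(\sigma,\tau)=\qdH(X_\sigma,X_\tau)$.
If $\sigma$ and $\tau$ do not cross, then $\Homz(X_\sigma,X_\tau)=H/Ht$.
\end{theorem}

\begin{proof}
Let $K$ be the kernel of $t$ on $H$.
The long exact sequence of Lemma~\ref{lem:ses} embeds $H/Ht$ in $\Homz(X_\sigma,X_\tau)$ and gives
\begin{equation}\label{eq:les}
\qdH(X_\sigma,X_\tau)=\dim^\qv(H/Ht)+\qv^{\XX-1}\dim^\qv K .
\end{equation}
By Lemma~\ref{lem:t}~(1), $t$ acts on $H$ as $\pm t_a\pm t_b$.
Suppose that $\tau$ is not a shift of $\sigma$. Then Lemma~\ref{lem:t}~(2) splits $H$ into the following $t$-stable summands.
\begin{itemize}
\item A crossing of $\sigma$ and $\tau$ corresponds to one lift $y$ which crosses $x$, and $f_yt=0$.
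The summand $\kk f_y$ contributes $(1+\qv^{\XX-1})\qv^{\ind(x,y)}$ to \eqref{eq:les}.
\item A pair of ends at a common decoration corresponds to a sequence of lifts $y,r_py,r_p^2y,\dots$
following $x$ at $p\in\{a,b\}$, where $y$ realizes the shortest angle $\theta$.
On their span, $t$ sends each basis vector to a non-zero multiple of the next.
This summand has no kernel, and contributes $\qv^{\deg\theta}$.
\end{itemize}
The total is \eqref{eq:qint}.
If $\tau=\sigma$, the lifts that occur are $x$, $r_a^ix$ and $r_b^ix$ for $i>0$, and Lemma~\ref{lem:t}~(2) gives
\begin{equation}\label{eq:node}
\Homz(\hX_\sigma,\hX_\sigma)=\kk[t_a,t_b]/(t_at_b).
\end{equation}
Here $\pm t_a\pm t_b$ is not a zero divisor, and the quotient by it has $\qv$-dimension $1+\qv^\XX$.
In both cases $K=0$ when there is no crossing, which gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:bij}
The map $X$ is a bijection from closed arcs to isomorphism classes of reachable spherical objects.
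\end{corollary}

\begin{proof}
By Theorem~\ref{thm:int}, $X_\sigma$ is spherical for every closed arc $\sigma$. So only injectivity is at issue.
Let $\sigma,\tau$ be closed arcs with $X_\sigma\cong X_\tau$.
Then $\qInt(\sigma,\tau)=1+\qv^\XX$. This leaves no room for a term $(1+\qv^{\XX-1})\qv^\chi$, so the arcs do not cross.
By Theorem~\ref{thm:int}, an isomorphism and its inverse lift to morphisms $f,g$ of degree $0$ in $\tw\cR$.
Then $gf\neq0$, so $gf$ is a non-zero scalar by \eqref{eq:node}.
By \eqref{eq:cover}, there are a lift $y$ of $\tau$ and non-zero morphisms $\tX_x\to\tX_y\to\tX_x$ of degree $0$.
Thus $x\meets y\meets x$ and $\ind(x,y)=0$. As $x$ and $y$ do not cross, $x=y$. Hence $\sigma=\tau$.
\end{proof}

%=========================================================
\section{Braid twists versus spherical twists}\label{sec:twist}
%=========================================================
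\subsection{Comparing the actions}
Write $\phi_\alpha=\phi_{X_\alpha}$.

\begin{theorem}\label{thm:twist}
For all closed arcs $\alpha$ and $\beta$ we have $\phi_\alpha X_\beta\cong X_{B_\alpha\beta}$.
\end{theorem}

\begin{proof}
We may assume that $|\Tri|\ge3$.
Otherwise take a short interval $\gamma_0\subset\partial\surf$ starting at a point of $\mathbf M$,
and add its other endpoint to $\mathbf M$.
Glue a once-decorated digon to $\surf$ along $\gamma_0$, with a cut to a new point of $\mathbf Y$ on its free side.
Extend the grading, and add $\gamma_0$ to $\ac$.
This attaches a leaf to $G$, and the old $\cE$ is a full subcategory of the new one.
So the old $\per\cE$ embeds fully faithfully in the new one, and both sides of the formula are unchanged.

Draw $\beta$ transversely to $\alpha$. We use induction on
\[
N(\beta)=2\cdot\#\{\text{crossings with }\alpha\}+\#\{\text{endpoints shared with }\alpha\}.
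\]
If $N(\beta)=0$, then $\Homz(X_\alpha,X_\beta)=0$ and both sides are $X_\beta$.
If $N(\beta)=1$, the arcs are adjacent.
Choose lifts $x,y$ realizing the shortest angle from $\alpha$ to $\beta$, and shift $\alpha$ so that $\ind(x,y)=0$.
By Theorem~\ref{thm:int}, the image of $f_y$ is a basis of $\Homz(X_\alpha,X_\beta)$.
So $\phi_\alpha X_\beta$ is its cone, which is $X_{\beta\wedge\alpha}=X_{B_\alpha\beta}$
by Proposition~\ref{prop:A}~(3) and \eqref{eq:smooth}.
This proves the theorem for every adjacent pair.

Let $N(\beta)\ge2$. We choose a decoration $Z$ which is not an endpoint of $\beta$,
and an embedded path $l$ from $Z$ to an inner point of $\beta$ which otherwise avoids $\beta$ and $\Tri$.
\begin{itemize}
\item Suppose that an endpoint $Z$ of $\alpha$ is not an endpoint of $\beta$. Then the arcs cross.
Let $l$ be the part of $\alpha$ from $Z$ to the first crossing (Figure~\ref{fig:split}).
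\item Suppose that the arcs have the same endpoints. Let $Z$ be a third decoration.
Since $\surf^\circ\setminus\alpha$ is connected, we can choose $l$ disjoint from $\alpha$.
\end{itemize}
Cut $\beta$ at the end of $l$, and drag the two loose ends to $Z$ along the two sides of $l$.
This gives adjacent closed arcs $\beta_1,\beta_2$, graded as $\beta$.
Smoothing the thin angle between them gives back $\beta$. So $\beta=B_{\beta_1}\beta_2$ for a suitable numbering.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.9]
\draw[red,thick](0,0)--(5,0);
\draw[red](4.2,0)node[above]{$\alpha$};
\draw[thick,dashed](3,-1.4)--(3,1.4)node[right]{$\beta$};
\draw[blue,thick](0,0)..controls(2.7,.3)and(2.85,.3)..(2.85,1.4);
\draw[blue,thick](0,0)..controls(2.7,-.3)and(2.85,-.3)..(2.85,-1.4);
\draw[blue](2.1,.8)node{$\beta_1$}(2.1,-.8)node{$\beta_2$};
\draw[red,fill=white](0,0)circle(.07)(5,0)circle(.07);
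\draw(-.1,0)node[left]{$Z$};
\end{tikzpicture}
\caption{Trading a crossing for two common endpoints}\label{fig:split}
\end{figure}

In the first case one crossing has been traded for two common endpoints.
In the second case the intersections with $\alpha$ are unchanged.
So $N(\beta_1)+N(\beta_2)=N(\beta)$.
In both cases each $\beta_i$ shares an endpoint with $\alpha$, hence $N(\beta_i)<N(\beta)$ for $i=1,2$.
The pairs $\beta_1,\beta_2$ and $B_\alpha\beta_1,B_\alpha\beta_2$ are adjacent.
Using \eqref{eq:conj} and the induction hypothesis in the middle step, we get
\[
\phi_\alpha X_\beta\cong\phi_\alpha\phi_{\beta_1}X_{\beta_2}
\cong\phi_{B_\alpha\beta_1}X_{B_\alpha\beta_2}
\cong X_{B_{B_\alpha\beta_1}B_\alpha\beta_2}=X_{B_\alpha\beta}.\qedhere
\]
\end{proof}

\subsection{Faithfulness}
We use two textbook facts.
A mapping class which fixes finitely many pairwise non-isotopic oriented arcs with disjoint interiors
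has a representative which is the identity near their union (the Alexander method, \cite[\S~2.3]{FM}).
And $\MCG(\surfo)$ is torsion-free, because $\partial\surf\ne\emptyset$ \cite[Corollary~7.3]{FM}.

\begin{lemma}\label{lem:faithful}
If $\Psi\in\BT(\surfo)$ fixes every double graded closed arc, then $\Psi=1$.
\end{lemma}

\begin{proof}
The graph $G$ is connected and has at least two vertices.
If it has a loop, then an end of some loop is next to an edge which is not a loop.
Sliding that end along this edge lowers the number of loops.
So there is a graph $G'$ with vertex set $\Tri$, whose edges are closed arcs
and whose complement is a collar of $\partial\surf$.

The class $\Psi^2$ fixes each edge of $G'$ with its orientation, so we may take it to be the identity near $G'$.
Thus $\Psi^2=\prod_jD_j^{k_j}$, where $D_j$ is the Dehn twist in an annulus $C_j$ along the $j$-th boundary component.

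The lift of $\Psi^2$ to $\log\surfo$ is the identity over $\partial\surf$.
It is also the identity over a neighbourhood of $G'$, since it preserves the $\XX$-gradings of the edges.
Hence a path across $C_j$ and its image under $D_j^{k_j}$ have lifts with the same endpoints.
They differ by $k_j$ times the core of $C_j$.
Going once around this core changes the sheet by $\pm m_j$,
where $m_j\ge1$ is the number of cuts ending on that boundary component.
So $k_j=0$ for all $j$. Then $\Psi^2=1$, and therefore $\Psi=1$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:final}
The three assertions of Theorem~A hold for every graded DMS and every full formal arc system.
\end{theorem}

\begin{proof}
The first is Corollary~\ref{cor:bij} and the third is Theorem~\ref{thm:int}.
By Theorem~\ref{thm:twist}, each $\phi_\alpha$ permutes the reachable spherical objects,
and the bijection $X$ identifies this permutation with the action of $B_\alpha$ on closed arcs.
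By its definition, $\ST(\Gamma_\ac)$ is the group generated by these permutations.
So $B_\alpha\mapsto\phi_\alpha$ defines a surjective homomorphism $\iota\colon\BT(\surfo)\to\ST(\Gamma_\ac)$.
It is injective by Lemma~\ref{lem:faithful}.
\end{proof}

\begin{remark}
The group $\ST(\Gamma_\ac)$ is the one defined in the body of \cite{IQZ}; their introduction writes it as $\ST_*$.
Unless $\surf$ is a disc, one may equally take it modulo shifts.
Indeed, if $\Psi\in\BT(\surfo)$ acts as a shift, the proof of Lemma~\ref{lem:faithful} shows that $k_jm_j$ is independent of $j$.
So the $k_j$ all have the same sign.
Braid twists become trivial when the decorations are forgotten, so $\prod_jD_j^{k_j}=1$ in $\MCG(\surf)$.
This forces all $k_j=0$, and again $\Psi=1$.
On a disc, the boundary twist does act as a shift.
\end{remark}

\begin{thebibliography}{KWZ}

\bibitem[AL]{AL} R.~Anno and T.~Logvinenko, Spherical DG-functors,
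\emph{J. Eur. Math. Soc.} 19 (2017).

\bibitem[ALP]{ALP} K.~K.~Arnesen, R.~Laking and D.~Pauksztello,
Morphisms between indecomposable complexes in the bounded derived category of a gentle algebra,
\emph{J. Algebra} 467 (2016).

\bibitem[BK]{BK} A.~Bondal and M.~Kapranov, Enhanced triangulated categories,
\emph{Math. USSR-Sb.} 70 (1991).

\bibitem[C]{C} M.~Christ, Geometric models for the derived categories of Ginzburg algebras
of $n$-angulated surfaces via local-to-global principles, arXiv:2107.10091.

\bibitem[CHQ]{CHQ} M.~Christ, F.~Haiden and Y.~Qiu,
Perverse schobers, stability conditions and quadratic differentials I, II,
arXiv:2303.18249 and arXiv:2407.00154.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem[G]{G} W.~Gnedin, Calabi-Yau properties of ribbon graph orders, arXiv:1908.08895.

\bibitem[HKK]{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich, Flat surfaces and stability structures,
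\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 126 (2017).

\bibitem[IQZ]{IQZ} A.~Ikeda, Y.~Qiu and Y.~Zhou,
Graded decorated marked surfaces: Calabi-Yau-$\XX$ categories of graded gentle algebras, arXiv:2006.00009.

\bibitem[KR]{KR} M.~Kauer and K.~W.~Roggenkamp, Higher-dimensional orders, graph-orders, and derived equivalences,
\emph{J. Pure Appl. Algebra} 155 (2001).

\bibitem[K1]{K1} B.~Keller, Deriving DG categories, \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994).

\bibitem[K2]{K2} B.~Keller, Calabi-Yau triangulated categories,
in \emph{Trends in representation theory of algebras and related topics}, Eur. Math. Soc., 2008.

\bibitem[K3]{K3} B.~Keller, Deformed Calabi-Yau completions, \emph{J. Reine Angew. Math.} 654 (2011).

\bibitem[KY]{KY} B.~Keller and D.~Yang, Derived equivalences from mutations of quivers with potential,
\emph{Adv. Math.} 226 (2011).

\bibitem[KS]{KS} M.~Khovanov and P.~Seidel, Quivers, Floer cohomology, and braid group actions,
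\emph{J. Amer. Math. Soc.} 15 (2002).

\bibitem[KWZ]{KWZ} A.~Kotelskiy, L.~Watson and C.~Zibrowius, Immersed curves in Khovanov homology, arXiv:1910.14584.

\bibitem[OPS]{OPS} S.~Opper, P.-G.~Plamondon and S.~Schroll,
A geometric model for the derived category of gentle algebras, arXiv:1801.09659.

\bibitem[OZ]{OZ} S.~Opper and A.~Zvonareva, Derived equivalence classification of Brauer graph algebras,
arXiv:2103.12049.

\bibitem[Q]{Q} Y.~Qiu, Decorated marked surfaces: spherical twists versus braid twists,
\emph{Math. Ann.} 365 (2016).

\bibitem[QZ]{QZ} Y.~Qiu and Y.~Zhou, Decorated marked surfaces II: Intersection numbers and dimensions of Homs,
arXiv:1411.4003.

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, Braid group actions on derived categories of coherent sheaves,
\emph{Duke Math. J.} 108 (2001).

\end{thebibliography}
\end{document}
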